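\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermodynamic Length and Optimum Paths\\ through Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic principle of minimum entropy production presupposes a smooth
thermodynamic metric, which does not exist at a phase transition. We define
a thermodynamic distance $L$ for every concave entropy and prove that the
least entropy production in thermodynamic time $\xi$ is exactly $L^2/\xi$.
Latent heat does not contribute to $L$. For $N$ steps of thermodynamic
duration $\delta$ each, the minimum is asymptotically
$\coth(\delta/2)L^2/2N$ if the phase diagram is regular. First-order
surfaces, triple points and critical manifolds are allowed, and $N$ and the
volume may grow in any order. Optimum processes follow shortest paths at
constant speed. On a saddle-shaped coexistence surface the geometry is no
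longer Riemannian, and changing phase on the way beats the geodesics of both
phases. A counterexample shows that the $N$-step law fails without
regularity. A stepwise control that attains the minima is constructed.
\end{abstract}

\section{Introduction}

The metric of equilibrium states \cite{Wei,Rup} has served to estimate
dissipation since the 1980s \cite{SalBer}. The task is to carry a system
between two given states, with limited means, while producing as little
entropy as possible. If the means are $N$ equilibrations with adjustable
reservoirs, the minimum is $L^2/2N$ for large $N$, where $L$ is the
thermodynamic length \cite{Nul}. Di\'osi, Kulacsy, Luk\'acs and R\'acz
\cite{DKLR} allowed incomplete relaxations and identified the number of
steps with thermodynamic time. For slow processes in any number of variables
they found that the optimum at fixed thermodynamic time is a geodesic, run
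at constant speed.

The subject has grown since. For finite systems the metric is the Fisher
information \cite{DioSal,Cro}. Under unrestricted control the exact $N$-step
optimum is known, and it tends to the Fisher--Rao geodesic \cite{PavWei,Ans}.
Incomplete relaxation changes the coefficient of $1/N$ \cite{Bau,LarSiv}. At
fixed clock-time a friction metric takes over \cite{SivCro}. These geodesic
laws rest on a smooth metric. A macroscopic system has none at a phase
transition, and for a finite system the expansions are not uniform in the
volume there. Two works come closest to this difficulty. Salamon and Nulton
\cite{SalNul} used the null directions of the two-phase metric to analyse
distillation. Basri and Raz \cite{BasRaz} estimated the friction length
across second-order transitions and asked how first-order transitions could
be included. The present work includes both kinds in the theory of step
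processes. Clock-time is not considered.

We begin with cooling through a freezing point (Sect.~2). Next we define
thermodynamic length for an arbitrary concave entropy and obtain the exact
minimum at fixed thermodynamic time (Sect.~3). The central result is the
sharp law at a fixed number of steps, uniform in the volume (Sect.~4). We
then determine the geometry on a coexistence surface (Sect.~5) and show that
some regularity is indispensable (Sect.~6). The control that attains our
bounds is built last (Sect.~7).

\section{Example: Cooling through a freezing point}

Put $y=-1/T$ and let $x(y)$ be the energy of a sample. It has heat capacity
$C(T)$ in the pure phases and jumps by the latent heat $\Lambda$ at $y_m$. In
one step the sample is coupled to a reservoir at $y_r$ until it has covered
a fraction $\epsilon\in(0,1]$ of the gap:
\begin{equation}
y'=y+\epsilon\,(y_r-y).\label{step}
\end{equation}
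This is the stepwise rule of Ref.~\cite{DKLR}, written for the entropic
intensive variable. The step takes thermodynamic time $\delta$. We use the
abbreviations
\begin{equation}
\delta=-\ln(1-\epsilon),\qquad \kappa=\frac{1-\epsilon}{\epsilon},\qquad
c=\kappa+\frac12=\frac12\coth\frac\delta2 .
\end{equation}
A cooling step produces the entropy $\sigma=\int_{y'}^{y}(t-y_r)\,dx(t)$. For
a small step within one phase, $\sigma\approx c\,CT^2(\Delta y)^2$. Without
freezing, $N$ steps of equal length therefore produce about $cL^2/N$, where
\begin{equation}
L=\int_{T_f}^{T_i}\sqrt{C(T)}\,\frac{dT}{T}.\label{Lone}
\end{equation}

The step that passes $y_m$ adds $\Lambda(y_m-y_r)\ge\Lambda\kappa|\Delta y|$.
This is of order $1/N$, as large as all the other steps together, so steps
of equal length are not optimum. We can, however, stop just before $y_m$ and
cross it with an arbitrarily small step. Two extra steps then remove the cost
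of the latent heat, and Eq.~(\ref{Lone}) gives the relevant length.

With several variables the question is harder. A process may run along a
phase boundary, or cross it at every step, and may profit from doing so. We
need a lower bound that holds for all such processes.

\section{Thermodynamic length and time\\ without smoothness}

Let $S(x)$ be a concave entropy density of $n$ extensive densities $x$, and
let $y$ denote the entropic intensive variables with reversed sign. The
Massieu function $\psi(y)=\sup_x[S(x)+x\cdot y]$ is convex. We assume only
that it is finite on an open convex set $U$. Where it is smooth, its Hessian
is the Ruppeiner metric. An equilibrium state is a pair $a=(y,x)$ with $x$ in
the subdifferential $\partial\psi(y)$, and then $S=\psi-x\cdot y$. Where
phases coexist, $x$ records the composition.

A step $a\to a'$ obeys Eq.~(\ref{step}) in every component. The reservoir
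value $y_r$ is unrestricted, and the step may end in any composition. Since
$y_r-y'=\kappa\Delta y$, its entropy production $\Delta S+y_r\cdot\Delta x$
per unit volume is exactly
\begin{equation}
\sigma=D(a,a')+\kappa\,\Delta x\cdot\Delta y,\qquad
D(a,a')=\psi(y')-\psi(y)-x\cdot\Delta y\ge0 .\label{sigma}
\end{equation}
Note that $\Delta x\cdot\Delta y=D(a,a')+D(a',a)$. Let $\Sigma_N$ be the
infimum of $\sum_k\sigma_k$ over all chains of $N$ steps from $y_{\rm in}$ to
$y_{\rm f}$, at a common $\epsilon$. Steps with $\Delta y=0$ cost nothing, so
a shorter chain can always be padded.

On the segment from $y$ to $y'$ the function $u(t)=\psi(y+t\Delta y)$ is
convex. Its derivative is monotone and thus has a derivative $h(t)$ almost
everywhere. Define
\begin{equation}
\ell(y,y')=\int_0^1\!\sqrt{h(t)}\,dt,\qquad J(y,y')=u'(1+)-u'(0-).
\end{equation}
Here $J$ is the largest value of $\Delta x\cdot\Delta y$ over the
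compositions at the two ends. The \emph{thermodynamic distance} $d(y,y')$ is
the infimum of $\sum\ell$ over the polygons in $U$ that join the two points.
We put $L=d(y_{\rm in},y_{\rm f})$. Jumps of $u'$, which are the latent
heats, do not enter $\ell$.

The Schwarz inequality gives $d^2\le\ell^2\le\int h\le J$, as is known for
smooth metrics \cite{Nie}. On compact sets $J\le C|\Delta y|$, so $d$ is
continuous. Moreover,
\begin{equation}
d=\inf_{\rm polygons}\ \sum\sqrt{J}.\label{dJ}
\end{equation}
To see this, cut a segment into $k$ equal parts. Then
$\sum\sqrt J=\int\sqrt{h_k}$, where $h_k$ equals $k[u'(t_{j+1}+)-u'(t_j-)]$ on
the part $[t_j,t_{j+1}]$. We have $h_k\to h$ almost everywhere and
$\int h_k\le2J(y,y')$. Thus $\sqrt{h_k}$ is uniformly integrable, and
$\int\sqrt{h_k}\to\ell$.

Now consider a step of any size. Dropping the nonnegative singular part of
$u''$ from Eq.~(\ref{sigma}) and using the Schwarz inequality, we find
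\begin{equation}
\sigma\ge\int_0^1(1-t+\kappa)\,h(t)\,dt
\ge\ell^2\Big/\!\int_0^1\frac{dt}{1-t+\kappa}=\frac{\ell^2}{\delta}.
\label{onestep}
\end{equation}
Summing over steps gives $\sum\sigma_k\ge L^2/\sum\delta_k$, the bound of
Refs.~\cite{SalBer,DKLR}, now without slowness or smoothness.

For the opposite direction, Sect.~7 proves the following. For each
$\bar L>L$ there is an integer $M$ such that
\begin{equation}
\Sigma_N\le\frac{c\,\bar L^2}{N-2M}\qquad
\text{for all $N>2M$ and all $\epsilon$.}\label{upper}
\end{equation}
If $\delta=\xi/N$, then $c/N\to1/\xi$. We arrive at the first result.

\begin{quote}
{\bf A.} \emph{For every concave entropy, the infimum of the entropy
production over all step processes of total thermodynamic time $\xi<\infty$
is $L^2/\xi$. At fixed $\epsilon$,}
\begin{equation}
\frac{L^2}{\delta}\le\liminf_{N\to\infty}N\Sigma_N
\le\limsup_{N\to\infty}N\Sigma_N\le c\,L^2 .\label{window}
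\end{equation}
\end{quote}

The window (\ref{window}) closes only as $\epsilon\to0$. For complete
equilibrations it reaches from $0$ to $L^2/2$. Closing it at every
$\epsilon$ is our next task.

\section{Optimum paths at a fixed number of steps}

We treat finite systems together with the infinite one. Let
$\psi_V=V^{-1}\ln Z_V$ be convex functions that converge pointwise to
$\psi_\infty=\psi$ as the volume $V$ grows. States, $D$, $\sigma$ and
$\Sigma_N$ now refer to $\psi_V$, while $d$ and $L$ still refer to $\psi$.
For $\epsilon=1$, $V\sigma$ is the relative entropy of two successive Gibbs
states. A reader interested only in macroscopic systems may put $V=\infty$
and ignore the conditions on finite $V$.

We use one standard fact \cite[Theorem 24.5]{Roc}. If $y_V\to y$ in $U$ and
$x_V\in\partial\psi_V(y_V)$, then the $x_V$ are bounded and their limit
points lie in $\partial\psi(y)$.

The system is called \emph{stable} if two conditions hold. First,
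fluctuations do not vanish: on each compact convex subset of $U$,
$\psi_V-m|y|^2/2$ is convex for some $m>0$ and all large $V$. Second, the
process need not approach the edge of $U$: the ball
$B=\{y:d(y_{\rm in},y)\le L'\}$ is compact for some $L'>L$.

The phase diagram is called \emph{regular} if, apart from countably many
points, $U$ is covered by points of type I and by countably many
submanifolds of type II.

\medskip\noindent
\emph{Type I: pure or coexisting phases.} Near the point $y_0$,
\begin{equation}
\psi=\max_{1\le i\le r}\psi_i,\qquad
\psi_V=\frac1V\ln\sum_{i=1}^r n_ie^{V\psi_i}+\rho_V .\label{typeI}
\end{equation}
The $\psi_i$ are $C^2$ and equal at $y_0$. The vectors
$\nabla(\psi_i-\psi_r)(y_0)$, $i<r$, are linearly independent, which is the
Gibbs phase rule. The $n_i$ are positive constants, and the Hessian of
$\rho_V$ tends to zero uniformly. This is the usual finite-size form at a
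first-order transition \cite{BorKot}. The points of type I form an open set,
since phases absent at a point can be absorbed into $\rho_V$ there.

\medskip\noindent
\emph{Type II: critical manifolds and symmetry planes.} Each point $y_0$ of
the submanifold has a $C^2$ chart $y=\Phi(s,z)$, centred at $y_0$, in which
the submanifold is $z=0$. The first and second $s$-derivatives of
$\psi\circ\Phi$ are continuous in $(s,z)$, and those of $\psi_V\circ\Phi$
converge to them uniformly. Either $\psi$ is differentiable at $y_0$, or
$\Phi$ is affine.

\medskip
No condition is placed on the second derivatives in $z$. Thus type II allows
a smooth background plus a singular function of the scaling fields $z$, with
any critical exponents. The exceptional points, such as isolated critical or
tricritical points, may carry any singularity.

\begin{quote}
{\bf B.} \emph{Let the system be stable and its phase diagram regular. Let
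$N$ and $V$ tend to infinity in any manner, $V=\infty$ included, and let
$\epsilon$ depend arbitrarily on $N$. Then}
\begin{equation}
\frac{N\Sigma_N}{c}\longrightarrow L^2 .\label{law}
\end{equation}
\emph{For any sequence of processes attaining this limit, the paths
$k/N\mapsto y_k$ converge uniformly, along subsequences, to shortest paths of
$d$ run at constant speed. For $n=1$ and $V=\infty$, regularity is not
needed.}
\end{quote}

The proof rests on the following inequality, where $D_k=D(a_k,a_{k+1})$.

\begin{quote}
{\bf Lemma.} \emph{Under the hypotheses of} B, \emph{let chains of $N$ steps
stay in a fixed compact subset of $U$ and satisfy $\sum_kD_k=O(1/N)$. If
their ends converge to $y_*$ and $y^*$, then}
\begin{equation}
\liminf\sum_k\sqrt{2D_k}\ge d(y_*,y^*).\label{lemma}
\end{equation}
\end{quote}

\paragraph{Derivation of B from the Lemma.}
The bound (\ref{upper}) also holds for all large $V$ (Sect.~7). It therefore
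suffices to study processes with $\limsup N\sum\sigma_k/c\le L^2$. Put
$\nu_k=\sqrt{\sigma_k/c}$ and $\omega=1/(2-\epsilon)\in[\frac12,1]$.
Equation (\ref{sigma}) reads
\[
\nu_k^2=2\omega D_k+2(1-\omega)\tilde D_k,\qquad \tilde D_k=D(a_{k+1},a_k).
\]
By concavity of the square root,
$\nu_k\ge\omega\sqrt{2D_k}+(1-\omega)\sqrt{2\tilde D_k}$. Pass to a
subsequence on which $\omega$ converges. Apply the Lemma to the chain and, if
$\lim\omega<1$, also to its reverse. For any part of the chain that stays in
a fixed compact set and has converging ends, we obtain
\begin{equation}
\liminf\sum\nu_k\ge\text{the distance of the limiting ends.}\label{part}
\end{equation}

The chains do stay in $B$. Indeed, $D$ increases along rays from $y$, so by
stability a step that starts in $B$ and has $D=O(1/N)$ is short. If
infinitely many chains left $B$, we could stop them at the first exit, and
Eq.~(\ref{part}) would give $\liminf\sum\nu_k\ge L'$ for them. This
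contradicts $(\sum\nu_k)^2\le N\sum\nu_k^2\le L^2+o(1)$.

Hence $\liminf\sum\nu_k\ge L$, and the Schwarz inequality proves
Eq.~(\ref{law}). Furthermore,
\begin{equation}
N\sum_k(\nu_k-L/N)^2=N\sum_k\nu_k^2-2L\sum_k\nu_k+L^2\longrightarrow0 ,
\end{equation}
so the entropy production is spread evenly over the steps. As shown in the
next paragraph, the paths have uniform limits $\gamma$. Equation
(\ref{part}) gives $d(\gamma(t),\gamma(t'))\le L|t'-t|$. The ends of $\gamma$
are at distance $L$, so equality holds throughout.

\paragraph{Proof of the Lemma: localization.}
Let $\gamma_N$ interpolate the points $\gamma_N(k/N)=y_k$ linearly, and put
$e_N=N\sqrt{2D_k}$ on the $k$th interval. Stability gives
$D_k\ge m|\Delta y|^2/2$, so $\dot\gamma_N$ and $e_N$ are bounded in
$L^2[0,1]$. Along a subsequence realizing the lower limit,
$\gamma_N\to\gamma$ uniformly and $e_N\to e$ weakly. We must prove
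$d(y_*,y^*)\le\int_0^1e$. Put $f=d(y_*,\cdot)$.

Let $A$ be one piece of the phase diagram: the set of type I, one submanifold
of type II, or one exceptional point. We claim that for each $y_0\in A$ and
$\eta>0$ there is a neighbourhood $W$ of $y_0$ such that
\begin{equation}
|f(\gamma(t'))-f(\gamma(t))|\le(1+\eta)\int_t^{t'}e\label{local}
\end{equation}
whenever $\gamma([t,t'])\subset W$ and $\gamma(t),\gamma(t')\in A$.

The claim implies the Lemma. Let $\gamma$ map a Borel set $E$ of times into
$A$, and let $O\supset E$ be open in $[0,1]$. Each time in $E$ has an
interval around it that lies in $O$ and is mapped into the corresponding
$W$. The union of these intervals splits into countably many disjoint
intervals $I$, each contained in one of them. By Eq.~(\ref{local}),
$f(\gamma(E\cap I))$ has diameter at most $(1+\eta)\int_Ie$. Summing, and
then shrinking $O$ and $\eta$, we see that $f(\gamma(E))$ has outer measure
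at most $\int_Ee$. Now $[0,1]$ is a countable disjoint union of such sets
$E$. The range of the continuous function $f\circ\gamma$ contains
$[0,d(y_*,y^*)]$, so $d(y_*,y^*)\le\int_0^1e$.

For a single point the claim is trivial. In the two remaining cases, $o(1)$
denotes a quantity that becomes small when $W$ is small and $V$ is large,
and $C$ denotes constants independent of $N$ and $V$.

\paragraph{Type I.}
Let $P_i=\{\psi=\psi_i\}$ and $q_i=\psi-\psi_i\ge0$. Let $|\cdot|_i$ be the
norm given by the Hessian $g_i$ of $\psi_i$ at $y_0$. By the phase rule, the
functions $\psi_i-\psi_j$, $j\ne i$, are part of a coordinate system. In
these coordinates $P_i$ is a convex cone with nonempty interior. In
particular $g_i\ge m$. Change the coordinates linearly so that their
differential at $y_0$ is the identity. Let $\pi_i$ be the nearest-point
projection onto the cone, in these coordinates and in the norm $|\cdot|_i$.
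Then, in $W$,
\begin{align}
d(\pi_iy,\pi_iy')&\le(1+o(1))\,|y'-y|_i,\label{proj1}\\
d(\pi_iy,y)&\le Cq_i(y).\label{proj2}
\end{align}
For Eq.~(\ref{proj1}), note that the projection does not expand distances.
Two interior points of the cone are joined by a coordinate segment inside the
phase, and its Ruppeiner length bounds $d$. Boundary points follow by
continuity. For Eq.~(\ref{proj2}), note that $|\pi_iy-y|\le Cq_i(y)$. Also
$d\le C|\Delta y|$, because almost everywhere on a segment $h$ is the second
derivative of a phase that is present.

Assign phase weights $\lambda_i$, summing to one, to each state. For finite
$V$ take $\lambda_i\propto n_ie^{V\psi_i(y)}$, so that
$\lambda_i\le Ce^{-Vq_i(y)}$. For $V=\infty$ write
$x=\sum\lambda_i\nabla\psi_i(y)$, with $\lambda_i=0$ for absent phases.
Substituting Eq.~(\ref{typeI}) into the definition of $D$ and expanding the
$\psi_i$ gives
\begin{equation}
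D(a,a')=\frac{1+o(1)}2\sum_i\lambda_i|\Delta y|_i^2+R,\label{split}
\end{equation}
where
\[
R=\frac1V\sum_i\lambda_i\ln\frac{\lambda_i}{\lambda_i'}\quad(V<\infty),
\qquad R=\sum_i\lambda_iq_i(y')\quad(V=\infty).
\]
In both cases $0\le R\le D$.

Define $f_V(a)=\sum_i\lambda_if(\pi_iy)$. By Eq.~(\ref{proj2}) it differs
from $f(y)$ by at most $C\sum\lambda_iq_i\le C/V$. Its increment is
\begin{equation}
\Delta f_V=\sum_i\lambda_i[f(\pi_iy')-f(\pi_iy)]
+\sum_i(\lambda_i'-\lambda_i)\zeta_i,\label{increment}
\end{equation}
where $\zeta_i=f(\pi_iy')-f(y')$ obeys $|\zeta_i|\le Cq_i(y')$. By
Eqs.~(\ref{proj1}) and (\ref{split}), the first sum is at most
$(1+o(1))\sqrt{2D}$ in modulus. For $V=\infty$ we have
$\lambda_i'\zeta_i=0$, so the second sum is at most $CR$ in modulus.

For finite $V$ we use the Gibbs inequality
$\sum\lambda_ib_i\le VR+\ln\sum\lambda_i'e^{b_i}$ with
$b_i=\pm\theta V\zeta_i$. Here $0<\theta\le\theta_0$, and the constant
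$\theta_0$ is so small that $|b_i|\le Vq_i(y')/2$. Since
$\lambda_i'\le Ce^{-Vq_i(y')}$,
\[
\ln\sum\lambda_i'e^{b_i}\le\sum\lambda_i'b_i
+\frac12\sum\lambda_i'b_i^2e^{|b_i|}\le\sum\lambda_i'b_i+C\theta^2 .
\]
The second sum in Eq.~(\ref{increment}) is therefore at most
$R/\theta+C\theta/V$ in modulus. It vanishes if $R=0$; otherwise choose
$\theta=\min(\theta_0,\sqrt{VR})$. In all cases
\begin{equation}
|\Delta f_V|\le(1+o(1))\sqrt{2D}+C\big(D+\sqrt{D/V}\big).
\end{equation}
Sum over the steps between $t$ and $t'$. The last terms add up to
$O(N^{-1}+V^{-1/2})$, and Eq.~(\ref{local}) follows.

\paragraph{Type II.}
Choose $x_0\in\partial\psi(y_0)$ and put
\[
p_V=\partial_s(\psi_V\circ\Phi-x_0\cdot\Phi),\qquad
H=\partial_s^2(\psi\circ\Phi-x_0\cdot\Phi)\big|_{(0,0)} .
\]
Stability makes $H$ positive definite. Take a step from $y=\Phi(s,z)$, with
density $x$, to $y'=\Phi(s',z')$, and let $G=\psi_V\circ\Phi-x\cdot\Phi$.
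This function has its minimum at $(s,z)$, and $D=G(s',z')-G(s,z)$.

Either $x-x_0=o(1)$ or $\partial_s\Phi$ is constant. In both cases
$\partial_s^2G=H+o(1)$ near the origin. Since $\partial_sG(s,z)=0$, also
\begin{equation}
w\equiv\partial_sG(s',z')=\Delta p_V-(x-x_0)\cdot\Delta(\partial_s\Phi)
=\Delta p_V+o(1)|\Delta y| .\label{w}
\end{equation}
By minimality, for small $v$,
\[
D\ge G(s',z')-G(s'+v,z')\ge-w\cdot v-\tfrac12(1+o(1))\,|v|_H^2 .
\]
The choice $v=-H^{-1}w$ is admissible because $w=o(1)$. It gives
$2D\ge(1-o(1))|w|^2_{H^{-1}}$. With Eq.~(\ref{w}) and
$|\Delta y|\le\sqrt{2D/m}$ we get
\begin{equation}
|\Delta p_V|_{H^{-1}}\le(1+o(1))\sqrt{2D}.
\end{equation}
The increments of $p_V$ telescope, and $p_V\to p_\infty$ uniformly. Hence
\[
|p_\infty(\gamma(t'))-p_\infty(\gamma(t))|_{H^{-1}}
\le(1+o(1))\int_t^{t'}e .
\]

Finally consider two points on the submanifold itself, at $V=\infty$. There
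$\Delta p_\infty=(H+o(1))\Delta s$. Taylor expansion of $G(s,0)$ about its
minimum gives $D=\frac12(1+o(1))|\Delta s|_H^2$, in either direction and for
any compositions. Thus
$d\le\sqrt J\le(1+o(1))|\Delta p_\infty|_{H^{-1}}$, and Eq.~(\ref{local})
follows.

\paragraph{One variable, without regularity.}
Let $n=1$ and $V=\infty$, and write $h=\psi''\ge m$ almost everywhere. Then
$d(y_*,y^*)$ is the integral of $\sqrt h$ between the ends. By the theorems of
Lebesgue and Egorov, there is a compact set $A$ between the ends with
$\int_A\sqrt h\ge d-\eta$, on which
$r^{-1}\int_{|y-y_0|\le r}|h(y)-h(y_0)|\,dy\to0$ uniformly in $y_0$.

The steps become uniformly short. If a step of size $r$ covers a point
$y_0\in A$, then
\[
2D\ge2\int|y'-t|\,h(t)\,dt=(1+o(1))\,h(y_0)r^2\ge(1-o(1))\,\ell^2 ,
\]
where the integral runs over the step. Such steps cover $A$ up to a set of
vanishing measure. Hence $\liminf\sum\sqrt{2D_k}\ge d-\eta$ for every $\eta$.
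This completes the proof of the Lemma and of B.

\medskip
One consequence concerns geometry alone. Let $L_V$ be the distance defined by
$\psi_V$, so that $\sqrt V L_V$ is the Fisher--Rao distance within the family
of Gibbs states. Equation (\ref{dJ}) and the fact quoted on subgradients give
$\limsup L_V\le L$. Conversely, by A we can choose $N=N(V)\ge V$ with
$N\Sigma_N/c\le L_V^2+1/V$, and B gives $\liminf L_V\ge L$. Under the
hypotheses of B, \emph{the Fisher--Rao distance divided by $\sqrt V$
converges to $L$}, whatever transitions lie between the two states.

\section{Optimum paths at a coexistence surface}

Inside a pure phase, $d$ is locally the Ruppeiner distance, and we recover
the geodesics of Ref.~\cite{DKLR}. Consider now a point $y_0$ of type I with
two phases, of densities $x_1$ and $x_2$. Let $\mathcal T$ be the tangent
plane of the coexistence surface there. If a shortest path crosses the
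surface transversally, with unit tangents $u_1$ and $u_2$ on the two sides,
Fermat's variation of the crossing point gives the law of refraction
$g_1(u_1,v)=g_2(u_2,v)$ for all $v\in\mathcal T$.

Motion along the surface is less familiar. Differentiate $\psi_1=\psi_2$
twice along a curve in the surface with velocity $v$:
\begin{equation}
|v|_1^2-|v|_2^2=-(x_1-x_2)\cdot\ddot y .\label{bend}
\end{equation}
The vector $x_1-x_2$ points into phase 1. The cheaper phase in the direction
$v$ is therefore the one towards which the surface bends. On a saddle, which
requires $n\ge3$, each phase is cheaper in some directions.

\begin{quote}
{\bf C.} \emph{For a stable system and $v\in\mathcal T$,}
\begin{equation}
\lim_{t\downarrow0}\frac{d(y_0,y_0+tv)}{t}=F(v)\equiv
\min_{\substack{v_1+v_2=v\\ v_1,v_2\in\mathcal T}}
\big(|v_1|_1+|v_2|_2\big).\label{finsler}
\end{equation}
\emph{The norm $F$ is Riemannian if and only if the second fundamental form
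of the surface at $y_0$ is semidefinite.}
\end{quote}

For the upper bound, go from $y_0$ to $y_0+tv_1$ and then to $y_0+tv$. At
these points $q_i=o(t)$. Equations (\ref{proj1}) and (\ref{proj2}) bound the
two legs by $t|v_1|_1+o(t)$ and $t|v_2|_2+o(t)$.

For the lower bound, choose a linear form $\alpha$ on $\mathcal T$ with
$|\alpha|\le F$ and $\alpha(v)=F(v)$. Since $F\le|\cdot|_i$, it extends to
forms $\alpha_i$ on $\mathbb R^n$ with $|\alpha_i|\le|\cdot|_i$. Their
difference vanishes on $\mathcal T$, so $\alpha_1-\alpha_2=\mu(x_1-x_2)$ for
some number $\mu$. Put $f=\alpha_1(y-y_0)$ in phase 1 and
$f=\alpha_1(y-y_0)-\mu(\psi_1-\psi_2)$ in phase 2. This function is
Lipschitz, and its differential in phase $i$ is $\alpha_i+o(1)$. Hence
$|\Delta f|\le(1+o(1))\ell$ on every segment near $y_0$. By stability,
polygons that leave a fixed neighbourhood are too long to compete. As
$f(y_0+tv)=tF(v)+o(t)$, Eq.~(\ref{finsler}) follows.

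The squared dual norm of $F$ is the maximum of the two dual quadratic forms
on $\mathcal T$. A maximum of two quadratic forms is quadratic only if one
dominates the other. By Eq.~(\ref{bend}) this is the stated condition, and C
is proved.

That fine mixtures of Riemannian metrics can produce Finsler metrics is known
\cite{Bra}. Here the mixture is supplied by the two phases. As an example,
take
\begin{equation}
\psi=\tfrac12|y|^2+|y_3+\beta y_1y_2|,\qquad0<\beta<1 .
\end{equation}
The phases have the constant metrics $|dy|^2\pm2\beta\,dy_1dy_2$. The
$y_1$-axis lies in the coexistence surface and is a shortest line, of unit
speed, in both metrics. Yet at the origin $F(1,0,0)=\sqrt{1-\beta^2}$. The
value is attained by $v_{1,2}=\frac12(1,\mp\beta,0)$, and it is a lower bound
because $dy_1$ has dual norm $(1-\beta^2)^{-1/2}$ in both phases. For short
trips from the origin along the axis, \emph{a change of phase on the way
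reduces the entropy production by the factor $1-\beta^2$}, relative to the
best process within either phase.

\section{An entropy that violates the step law}

Result A needs no regularity, and neither does B in one variable. In two
variables, however, B can fail even without latent heat. Here $V=\infty$.

\begin{quote}
{\bf D.} \emph{For every $\epsilon\in(0,1]$ and $\eta>0$ there is a stable
$\psi$ on $\mathbb R^2$, with Lipschitz gradient and smooth off one line, for
which $L>0$ and}
\[
\liminf_{N\to\infty}N\Sigma_N\le(1/\delta+\eta)L^2 .
\]
\end{quote}

Since $1/\delta<c$, the law (\ref{law}) is violated for small $\eta$.
Together with B, this shows that neither constant in Eq.~(\ref{window}) can
be improved.

Choose a smooth positive function $h$ of period one with
\begin{equation}
\int_0^1\sqrt h\,dt=1,\qquad I\equiv\int_0^1(1-t+\kappa)h\,dt<1/\delta+\eta .
\end{equation}
For $\kappa>0$, smooth and normalize $(1-t+\kappa)^{-2}$, which saturates
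Eq.~(\ref{onestep}). For $\kappa=0$, use the profile of a small positive
$\kappa$. Put $\mu=\int_0^1h\ge1$, and let $\varphi$ be periodic with
$\varphi''=h-\mu$. Take a smooth function $0\le\chi\le1$, supported in
$(3/4,3/2)$, with $\chi(1)=1$. With $\chi_j=\chi(2^jy_2)$ and $N_j=4^jK$,
where $K$ is a large integer, define
\begin{equation}
\psi=\frac\mu2y_1^2+\frac12y_2^2
+\sum_{j\ge1}\frac{\varphi(N_jy_1)}{N_j^2}\,\chi_j .
\end{equation}
The terms of the sum live on disjoint strips. Write
$b(t,\chi)^2=(1-\chi)\mu+\chi h(t)$. In the $j$th strip the Hessian is
${\rm diag}\big(b(N_jy_1,\chi_j)^2,1\big)+O(1/K)$, and the gradient of the
sum is $O(1/N_j)=o(y_2)$. Thus $\psi$ has a Lipschitz gradient and is stable
for large $K$. Take $y_{\rm in}=(0,0)$ and $y_{\rm f}=(1,0)$.

To bound $L$ from below, put $\bar b(\chi)=\int_0^1b(t,\chi)\,dt$. By
concavity, $\bar b\ge(1-\chi)\sqrt\mu+\chi\ge1$. Define
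\[
f(y)=\frac1{\bar b(\chi_j)}\int_0^{y_1}b(N_jt,\chi_j)\,dt
\]
in the $j$th strip, and $f=y_1$ elsewhere. The difference $f-y_1$ has period
$1/N_j$ in $y_1$, so $\partial_2f=O(2^j/N_j)=O(1/K)$. Also
$0\le\partial_1f\le b$. Therefore $|\Delta f|\le(1+O(1/K))\ell$ on every
segment not contained in the line $y_2=0$. On that line the same bound holds
because $\mu\ge1$. Hence $L\ge1-O(1/K)$.

Now go from $y_{\rm in}$ to $(0,2^{-j})$, then to $(1,2^{-j})$, then to
$y_{\rm f}$, in steps of size $1/N_j$. Each of the $N_j$ horizontal steps
spans one period and costs $I/N_j^2$. The $2^{1-j}N_j$ vertical steps cost
$O(N_j^{-2})$ each. As $j\to\infty$ we get $\liminf N\Sigma_N\le I$, and D
follows for large $K$.

\section{A stepwise control attaining the bounds}

It remains to prove Eq.~(\ref{upper}). We first show that a segment from $y$
to $y'$ can be traversed in $k+1$ steps with entropy production at most
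$cJ(y,y')/k$, whatever transitions it meets.

Stop at the points $y+t_j(y'-y)$, where $t_0=0$, $t_{k+1}=1$, and
\begin{equation}
t_j=(j-1+\theta)/k,\qquad j=1,\dots,k,
\end{equation}
with an offset $\theta\in(0,1)$. For any choice of compositions,
$P(t)=x(t)\cdot(y'-y)$ is nondecreasing and $P(1)-P(0)\le J$. No step exceeds
$1/k$ in $t$, so the terms with $\kappa$ in Eq.~(\ref{sigma}) sum to at most
$\kappa J/k$. The terms $D$ sum to $\int_0^1[P(t)-P(t_-)]\,dt$, where $t_-$
is the last stop before $t$.

Let $\theta$ be uniformly distributed. For each $t$, the stop $t_-$ is then
distributed as $\max(0,t-\tau)$, with $\tau$ uniform on $[0,1/k]$. Moreover,
\[
\int_0^1\big[P(t)-P(\max(0,t-\tau))\big]\,dt
=\int_{1-\tau}^1P\,dt-\tau P(0)\le\tau J .
\]
The mean of $\sum D$ is thus at most $J/2k$. The total is at most $cJ/k$ in
the mean, and hence for some offset.

The control can now be stated. Given $\bar L>L$, use Eq.~(\ref{dJ}) to choose
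a polygon with $M$ edges and $\sum_j\sqrt{J_j}<\bar L$. Traverse edge $j$ as
above, with
\begin{equation}
k_j=1+\Big\lfloor(N-2M)\sqrt{J_j}/\bar L\Big\rfloor .
\end{equation}
In each step set the reservoir to $y+\Delta y/\epsilon$, where $\Delta y$
leads to the next stop, and wait until the system arrives there. At most $N$
steps are used, and
\[
\sum_k\sigma_k\le c\sum_j\frac{J_j}{k_j}\le\frac{c\,\bar L^2}{N-2M}.
\]
This is Eq.~(\ref{upper}). By the fact on subgradients quoted in Sect.~4, the
values of $J_j$ for $\psi_V$ have upper limits no greater than those for
$\psi$. The same polygon therefore serves all large volumes. The controller
never has to adjust the composition of a mixture.

\section{Conclusion}

Shortest paths minimize the entropy production at fixed thermodynamic time
for every concave entropy, once the singular part of the Hessian is left out
of the length. At a fixed number of steps the law $cL^2/N$ holds through
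first-order and continuous transitions, uniformly in the size of the system.
The optimum paths refract at phase boundaries, and on saddle-shaped
boundaries they belong to a Finsler geometry.

The results have definite limits. We count steps between equilibrium states,
so metastability and the clock-time of nucleation are outside the model. For
$\epsilon<1$ all intensive variables relax by the same fraction, while for
$\epsilon=1$ no kinetic law enters. Stability and regularity are hypotheses
that must be checked for a given microscopic model. Result B does not cover
vanishing susceptibilities or, in general, lines of critical end points.
Result A applies to these as well.

\end{document}
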